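# Stochastic Ordering of Sample Eigenvalue Ratios and the Exact Size of Tests for the Number of Sources

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the exact size of the classical tests for the number of sources seen by a sensor array, or equivalently the number of principal components, when the noise power is unknown. These tests examine ratios of the trailing eigenvalues of a sample covariance matrix. Their null distribution depends on the unknown source powers, and since the work of Bartlett and Lawley in the 1950s it has been handled through asymptotic approximations. This paper proves that, for real or complex Gaussian data in every dimension and at every sample size, the vector of successive sample eigenvalue ratios is stochastically increasing in the vector of successive population eigenvalue ratios. Infinitely strong sources are therefore least favorable, and the worst-case null distribution is that of a noise-only array from which the sources have been removed by zero-forcing (ZF). This gives the best possible finite-sample critical values and the exact worst-case overestimation probability of the AIC and MDL estimators. The same ordering shows that every sphericity test that is monotone in the eigenvalue ratios, including John's test and the condition-number test, is unbiased and has monotone power.

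## I. Introduction

Before an antenna array can locate or separate the signals that it receives, it must decide how many there are. With $k$ sources in white noise, the smallest $p-k$ eigenvalues of the $p\times p$ covariance matrix coincide. The decision thus rests on whether the corresponding sample eigenvalues are close together. The same question arises in principal component analysis. As the noise power is unknown, closeness must be measured through eigenvalue *ratios*.

The distribution of these ratios depends on the $k$ unknown source powers. Making a source stronger raises every sample eigenvalue, but this does not reveal what happens to their ratios. It is therefore unclear which powers maximize the false-alarm probability. The same obstacle appears in the power analysis of sphericity tests, which correspond to $k=0$.

This paper resolves both questions with one ordering result: widening any population eigenvalue ratio stochastically widens all of the sample ratios at once.

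### A. Related Work

The idea of seeking a stochastic ordering comes from Hosseini, Yu, and Adve [1], who compare two multicell architectures by stochastically ordering their signal-to-interference-plus-noise ratios. A single ordering then covers every monotone utility. Their benchmark is an isotropic Gaussian vector after a ZF projection, which remains isotropic in fewer dimensions. The present paper uses a similar benchmark. Whereas [1] treats the non-isotropic system through Gamma approximations, the comparison here is exact.

Tests for the equality of a group of eigenvalues are due to Bartlett [2], Lawley [3], and Anderson [4]. Lawley's correction and the expansion of James [5] describe the effect of the remaining eigenvalues in large samples. In particular, the reference distribution used below is classical as an *approximation*. The AIC and MDL source enumerators were introduced in [6], and random-matrix approximations for source enumeration appear in [7], [8]. Conditional tests have been developed for the noncentral Wishart model with a known noise scale [9], [10].

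Tests that increase with the eigenvalues themselves have long been known to be unbiased or monotone [11], [12], but that class contains no nontrivial scale-invariant test. The likelihood ratio test of sphericity [13] is unbiased [14], [15]. The closest earlier result is that of Carter and Srivastava [16], who showed that the power of this one test increases with each population ratio. To the best of our knowledge, the corresponding property of general ratio tests, and the exact size of the tests in [2]–[4] in the presence of nuisance eigenvalues, have remained open.

The proof uses the eigenvector dynamics of Dyson's Brownian motion [17]–[19], specifically the one-particle case of the eigenvector moment flow of Bourgade and Yau [20]. This is combined with the standard monotonicity criterion for Markov chains [21]. Matrix diffusions were used earlier to order singular values by Śniady [22].

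### B. Main Contributions

The following results hold for real and complex data, without any asymptotic approximation.

- The sample eigenvalue ratios are jointly stochastically increasing in the population ratios (Theorem 1).
- The ratios within any block of consecutive eigenvalues are dominated by those of a ZF reference system, and the bound is sharp (Theorem 2).
- Every ratio-monotone sphericity test is unbiased and has monotone power (Theorem 3). A two-sample version also holds (Theorem 6).
- The exact size of every ratio-monotone test for equal eigenvalues is determined (Theorem 4), as is the worst-case overestimation probability of AIC and MDL (Theorem 5).

### C. Paper Organization

Section II explains the difficulty with three sensors. Section III defines the two systems to be compared, and Section IV studies the sample eigenvectors. Section V states the ordering results and their consequences. Section VI evaluates closed-form cases, and Section VII concludes. The main proofs are in the appendices.

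### D. Notation

Matrices and vectors are set in bold, and $(\cdot)^{\mathsf H}$ is the conjugate transpose. We put $\beta=1$ for real data and $\beta=2$ for circularly symmetric complex data. Haar measure $d\mathbf U$ refers to the orthogonal or unitary group accordingly. The Wishart law $\mathcal W_p(n,\boldsymbol\Sigma)$ is the law of $\mathbf X\mathbf X^{\mathsf H}$, where the $n$ columns of $\mathbf X$ are independent centered Gaussian vectors with covariance $\boldsymbol\Sigma$. Inequalities between vectors, and monotonicity of functions of vectors, are coordinatewise.

## II. An Illustrative Example

Take three sensors, three snapshots, and one source. In the eigenbasis of the covariance, the first row of the data matrix carries the source and the other two rows contain noise. A test for a second source examines $\lambda_2/\lambda_3$, the ratio of the two smaller sample eigenvalues.

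Consider the realization with rows $\sqrt s\,(1,0,1)$, $(2,0,0)$, and $(0,1,0)$, where $s>0$ scales the power of the first row. The two smaller eigenvalues are
$$1\qquad\text{and}\qquad 2+s-\sqrt{4+s^2}.$$
As $s$ grows, $\lambda_2/\lambda_3$ falls from infinity to $1$, which it reaches at $s=3/2$, and then rises toward $2$. The ratio is thus not monotone for a fixed realization.

Monotonicity appears after averaging over the eigenvectors. The derivative of $\log\lambda_i$ with respect to $\log s$ is the squared overlap of the $i$th sample eigenvector with the source direction. The central step of this paper is to show that, given all of the eigenvalues, a larger eigenvalue has a larger expected overlap.

## III. System Model

### A. Observed System

An array of $p$ sensors collects $n$ snapshots under the following assumptions.

- *A1:* The snapshots are independent, centered, and Gaussian.
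- *A2:* Their common covariance $\boldsymbol\Sigma$ has eigenvalues $\sigma_1\ge\dots\ge\sigma_p>0$.

An unknown mean is handled by centering, which replaces $n$ with $n-1$.

Let $\mathbf S\sim\mathcal W_p(n,\boldsymbol\Sigma)$ and $m=\min(p,n)\ge2$. Almost surely, $\mathbf S$ has exactly $m$ nonzero eigenvalues $\lambda_1>\dots>\lambda_m$. We set $\lambda_i=0$ for $i>m$. The population and sample ratio vectors are
$$\boldsymbol\delta(\boldsymbol\Sigma)=\Big(\frac{\sigma_1}{\sigma_2},\dots,\frac{\sigma_{p-1}}{\sigma_p}\Big),\qquad \mathbf r(\mathbf S)=\Big(\frac{\lambda_1}{\lambda_2},\dots,\frac{\lambda_{m-1}}{\lambda_m}\Big).$$
The law of $\mathbf r(\mathbf S)$ depends on $\boldsymbol\Sigma$ only through $\boldsymbol\delta(\boldsymbol\Sigma)$. We may therefore take $\boldsymbol\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$.

For $k\ge0$ and $2\le d\le p-k$, consider the hypothesis
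$$\mathcal H_{k,d}:\quad \sigma_{k+1}=\dots=\sigma_{k+d}.$$
Sphericity is $\mathcal H_{0,p}$, and the presence of at most $k$ sources is $\mathcal H_{k,p-k}$. Let $m'=\min(d,n-k)$, assumed to be at least $2$. The ratios relevant to $\mathcal H_{k,d}$ are
$$\mathbf r_{k,d}(\mathbf S)=\Big(\frac{\lambda_{k+1}}{\lambda_{k+2}},\dots,\frac{\lambda_{k+m'-1}}{\lambda_{k+m'}}\Big).$$

### B. Zero-Forcing Reference System

Suppose that an oracle keeps rows $k+1,\dots,k+d$ of the data matrix and projects them onto the orthogonal complement of the first $k$ rows. This costs $k$ snapshots and produces
$$\mathbf S^{\rm ZF}\sim\mathcal W_d\big(n-k,\operatorname{diag}(\sigma_{k+1},\dots,\sigma_{k+d})\big).\tag{1}$$
Under $\mathcal H_{k,d}$, the law of $\mathbf r(\mathbf S^{\rm ZF})$ has no unknown parameter. The receiver cannot form this matrix; it serves only as a benchmark.

### C. Test Statistics

**Definition 1 (Ratio-Monotone Statistic):** A statistic of $x_1\ge\dots\ge x_{m'}>0$ is *ratio-monotone* if it is a continuous nondecreasing function of $(x_1/x_2,\dots,x_{m'-1}/x_{m'})$.

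The condition number $x_1/x_{m'}$ [23] and the successive ratios [24] are plainly ratio-monotone. The next lemma covers the other standard choices.

**Lemma 1:** Every continuous Schur-convex function of $\mathbf x/\sum_jx_j$ is ratio-monotone. Examples are the ratio of the arithmetic to the geometric mean [2], [13], John's statistic $\sum_jx_j^2/(\sum_jx_j)^2$ [25], and the normalized largest eigenvalue $x_1/\sum_jx_j$ [26].

*Proof:* Up to scale, increasing the $i$th ratio multiplies $x_1,\dots,x_i$ by a common factor greater than one. In any quotient $\sum_{j\le q}x_j/\sum_{j>q}x_j$, each numerator term is then multiplied by at least as much as each denominator term. Hence no partial sum of the normalized vector decreases, and the new vector majorizes the old one. ∎

## IV. Eigenvector Distributions

This section finds the conditional law of the sample eigenvectors and orders their overlaps with the population eigenvectors.

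### A. Distribution of the Overlaps

For $\mathbf a,\mathbf b\in\mathbb R^p$, define
$$P_{ji}(\mathbf a,\mathbf b)=\frac{\int|U_{ji}|^2\exp\big(\sum_{j',i'}a_{j'}b_{i'}|U_{j'i'}|^2\big)\,d\mathbf U}{\int\exp\big(\sum_{j',i'}a_{j'}b_{i'}|U_{j'i'}|^2\big)\,d\mathbf U}.\tag{2}$$
This matrix is doubly stochastic and is continuous in $(\mathbf a,\mathbf b)$.

**Lemma 2:** Let $\mathbf u_i$ be a unit eigenvector of $\mathbf S$ for $\lambda_i$, where $i\le m$. With $a_j=-\beta/(2\sigma_j)$,
$$\mathbb E\big[\,|\mathbf u_i(j)|^2\mid\boldsymbol\lambda\big]=P_{ji}(\mathbf a,\boldsymbol\lambda).$$

*Proof:* When $\boldsymbol\Sigma=\mathbf I$, we may write $\mathbf S=\mathbf U\operatorname{diag}(\boldsymbol\lambda)\mathbf U^{\mathsf H}$ with $\mathbf U$ Haar distributed and independent of $\boldsymbol\lambda$. For general $\boldsymbol\Sigma$, the likelihood ratio relative to this case is proportional to
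$$\exp\Big(\frac\beta2\sum_i\lambda_i-\frac\beta2\sum_{j,i}\frac{\lambda_i}{\sigma_j}|U_{ji}|^2\Big).$$
Conditioning on $\boldsymbol\lambda$ gives (2). The argument also applies when $n<p$. ∎

### B. Ordering of the Overlaps

**Lemma 3:** Suppose that $a_1\ge\dots\ge a_p$ and $b_1\ge\dots\ge b_p$. Then, for all $1\le q,i\le p-1$,
$$\sum_{j\le q}P_{ji}(\mathbf a,\mathbf b)\ \ge\ \sum_{j\le q}P_{j,i+1}(\mathbf a,\mathbf b).\tag{3}$$

*Proof:* See Appendix A. ∎

In words, an earlier sample eigenvector places more expected energy in *every* leading population eigenspace, whatever the observed eigenvalues may be.

## V. Ordering Result and Performance Evaluation

### A. Stochastic Ordering of the Eigenvalue Ratios

**Definition 2 (Stochastic Dominance):** For random vectors, $\mathbf x\le_{st}\mathbf y$ means that $\mathbb E\phi(\mathbf x)\le\mathbb E\phi(\mathbf y)$ for every bounded measurable nondecreasing function $\phi$.

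It suffices to check continuous $\phi$, and the order is preserved under convergence in distribution [27, Sec. 3.3].

**Theorem 1:** Let $\mathbf S\sim\mathcal W_p(n,\boldsymbol\Sigma)$ and $\mathbf S'\sim\mathcal W_p(n,\boldsymbol\Sigma')$. Then
$$\boldsymbol\delta(\boldsymbol\Sigma)\le\boldsymbol\delta(\boldsymbol\Sigma')\quad\Longrightarrow\quad\mathbf r(\mathbf S)\le_{st}\mathbf r(\mathbf S').$$

*Proof:* See Appendix B. ∎

*Remark 1:* No weaker condition gives this conclusion for all sample sizes, because $\mathbf r(\mathbf S)\to\boldsymbol\delta(\boldsymbol\Sigma)$ in probability as $n\to\infty$.

### B. Comparison with the Zero-Forcing System

Sending the ratios on either side of a block to infinity leads to the reference system.

**Theorem 2:** For every $\boldsymbol\Sigma$,
$$\mathbf r_{k,d}(\mathbf S)\le_{st}\mathbf r(\mathbf S^{\rm ZF}).\tag{4}$$
Moreover, let $\boldsymbol\Sigma_s$ be obtained by multiplying $\sigma_1,\dots,\sigma_k$ by $s$ and dividing $\sigma_{k+d+1},\dots,\sigma_p$ by $s$. Under $\boldsymbol\Sigma_s$, the left side of (4) converges in distribution to the right side as $s\to\infty$.

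*Proof:* See Appendix C. ∎

### C. Performance Evaluation

The first consequence concerns the probability of detection.

**Theorem 3:** Let $T$ be ratio-monotone. The power of the sphericity test that rejects when $T(\mathbf r(\mathbf S))>c$ is nondecreasing in each ratio $\sigma_j/\sigma_{j+1}$. In particular, the test is unbiased.

*Proof:* Apply Theorem 1 to the indicator of $\{T>c\}$. Unbiasedness follows from $\boldsymbol\delta(\mathbf I)\le\boldsymbol\delta(\boldsymbol\Sigma)$. ∎

The next theorem gives the exact range of the false-alarm probability in the presence of nuisance eigenvalues.

**Theorem 4:** Let $T$ be ratio-monotone, and let $\mathbf W\sim\mathcal W_d(n-k,\mathbf I)$. For every $c$,
$$\sup_{\boldsymbol\Sigma\in\mathcal H_{k,d}}\mathbb P\big(T(\mathbf r_{k,d}(\mathbf S))>c\big)=\mathbb P\big(T(\mathbf r(\mathbf W))>c\big).\tag{5}$$
The infimum over $\mathcal H_{k,d}$ is attained at $\boldsymbol\Sigma=\mathbf I$.

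*Proof:* Under $\mathcal H_{k,d}$, the vectors $\mathbf r(\mathbf S^{\rm ZF})$ and $\mathbf r(\mathbf W)$ have the same law. Thus (4) bounds the left side of (5) by the right side. The matrices $\boldsymbol\Sigma_s$, $s\ge1$, remain in $\mathcal H_{k,d}$, and the set $\{T>c\}$ is open. The convergence in Theorem 2 and the portmanteau theorem therefore give the reverse inequality. The last assertion follows from Theorem 1. ∎

Hence the upper $\alpha$-quantile of $T(\mathbf r(\mathbf W))$ is the smallest constant threshold that has level $\alpha$. If $\mathcal H_{0,p},\mathcal H_{1,p-1},\dots$ are tested with these thresholds until the first acceptance, the number of sources is overestimated with probability at most $\alpha$. Indeed, overestimation requires rejection of the first true hypothesis.

*Remark 2:* Theorem 2 also gives a finite-sample lower confidence bound for a spectral gap. Fix $i<m$, and let $G_\delta(x)$ be the probability that the eigenvalue ratio of $\mathcal W_2(n-i+1,\operatorname{diag}(\delta,1))$ is at least $x$. By Theorem 1, $G_\delta(x)$ is nondecreasing in $\delta\ge1$. By (4), the set $\{\delta\ge1:G_\delta(\lambda_i/\lambda_{i+1})>\alpha\}$ contains $\sigma_i/\sigma_{i+1}$ with probability at least $1-\alpha$.

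We next consider information criteria. Assume $n\ge p$, and define
$$L_j=(p-j)\log\Big(\frac1{p-j}\sum_{i>j}\lambda_i\Big)-\sum_{i>j}\log\lambda_i,\qquad 0\le j\le p-1.$$
Let $\hat k$ be the smallest minimizer of $L_j+c_j$, where the penalties $c_j$ are deterministic. The AIC and MDL estimators of [6] have this form.

**Theorem 5:** Let $0\le k\le p-2$. For $j\ge k$, let $L_j^{\rm ZF}$ be $L_j$ with $\lambda_{k+1},\dots,\lambda_p$ replaced by the eigenvalues of a $\mathcal W_{p-k}(n-k,\mathbf I)$ matrix. Then
$$\sup_{\boldsymbol\Sigma\in\mathcal H_{k,p-k}}\mathbb P(\hat k>k)=\mathbb P\Big(\min_{j>k}\big(L_j^{\rm ZF}+c_j\big)<L_k^{\rm ZF}+c_k\Big).\tag{6}$$

*Proof:* For $k\le j\le p-2$, put $h=p-j$ and $u=\lambda_{j+1}/\sum_{i>j}\lambda_i$. Then
$$L_j-L_{j+1}=-\log(hu)-(h-1)\log\frac{h(1-u)}{h-1}.$$
This is nondecreasing in $u$ on its range $[1/h,1)$, and $u$ is a nondecreasing function of $\mathbf r_{k,p-k}(\mathbf S)$. By telescoping,
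$$T=\max_{j>k}\,(L_k-L_j+c_k-c_j)$$
is ratio-monotone. Since $\{\hat k>k\}\subseteq\{T>0\}$, Theorem 4 gives the upper bound in (6).

For the lower bound, use $\boldsymbol\Sigma_s$. Appendix C shows that $\lambda_1,\dots,\lambda_k$ diverge, while the other eigenvalues have finite positive limits. Thus $L_j\to\infty$ for $j<k$, whereas $L_k$ converges. The probability that the events $\{\hat k>k\}$ and $\{T>0\}$ differ tends to zero, and the limit argument of Theorem 4 applies. ∎

Finally, the ordering persists when the noise covariance is estimated from a second sample.

**Theorem 6:** Let $\mathbf S_1\sim\mathcal W_p(n_1,\boldsymbol\Sigma_1)$ and $\mathbf S_2\sim\mathcal W_p(n_2,\boldsymbol\Sigma_2)$ be independent, with $n_1\ge2$ and $n_2\ge p$. The vector of successive ratios of the nonzero eigenvalues of $\mathbf S_2^{-1}\mathbf S_1$ is stochastically nondecreasing in the vector of successive eigenvalue ratios of $\boldsymbol\Sigma_2^{-1}\boldsymbol\Sigma_1$.

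*Proof:* By invariance, take $\boldsymbol\Sigma_1=\mathbf I$. Given $\mathbf S_2$, the eigenvalues in question are those of a $\mathcal W_p(n_1,\mathbf S_2^{-1})$ matrix. By Theorem 1, the conditional mean of any bounded nondecreasing function of their ratios is nondecreasing in $\boldsymbol\delta(\mathbf S_2^{-1})$. Inverting a matrix only reverses the order in which its ratios are listed. A second application of Theorem 1, now to $\mathbf S_2$, completes the proof. ∎

In particular, every ratio-monotone test for the proportionality of two covariance matrices is unbiased.

## VI. Numerical Illustration

The values in this section come from closed-form expressions rather than simulation.

*1) Equality of two adjacent eigenvalues:* Let the data be real and let $d=2$. Put $\nu=n-k$. The eigenvalues of $\mathcal W_2(\nu,\mathbf I)$ have density proportional to
$$(x_1x_2)^{(\nu-3)/2}(x_1-x_2)e^{-(x_1+x_2)/2}.$$
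Changing variables to their sum and product shows that $4x_1x_2/(x_1+x_2)^2$ has distribution function $v^{(\nu-1)/2}$ on $[0,1]$. By Theorem 4,
$$\left(\frac{2\sqrt{\lambda_{k+1}\lambda_{k+2}}}{\lambda_{k+1}+\lambda_{k+2}}\right)^{n-k-1}\tag{7}$$
is a valid $p$-value for $\sigma_{k+1}=\sigma_{k+2}$. Rejecting when (7) is below $\alpha$ has size exactly $\alpha$, in every dimension.

The uncorrected large-sample test of [4] amounts to using the exponent $n$ in (7). Its exact size is therefore $\alpha^{(n-k-1)/n}$, which is evaluated in Table I.

**Table I.** Exact size of the uncorrected test at nominal level $0.05$

| | $n=20$ | $n=50$ | $n=100$ |
|---|---|---|---|
| $k=4$ | 0.106 | 0.067 | 0.058 |
| $k=9$ | 0.224 | 0.091 | 0.067 |

*2) The two extremes of the null hypothesis:* Consider the setting of Section II with complex data. For $\mathcal W_p(p,\mathbf I)$, the density of $\lambda_p$ at zero equals $p$. Given $\lambda_p=0$, the other eigenvalues have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ix_i^2e^{-x_i}$. The smallest of them has mean $3$ when $p=2$ and mean $29/16$ when $p=3$.

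Consequently, as $\epsilon\to0$, the probability of $\lambda_3/\lambda_2<\epsilon$ is asymptotic to $87\epsilon/16\approx5.44\epsilon$ when the source is absent. It is asymptotic to $6\epsilon$ in the ZF system. The two values are ordered as Theorem 4 requires.

## VII. Concluding Remarks

This paper shows that sample eigenvalue ratios inherit the order of the population ratios. As a result, the ZF reference distribution, long used as an approximation, is the exact least favorable null distribution for ratio tests of the number of sources. The same ordering gives unbiasedness and monotone power for all ratio-monotone sphericity tests. The results require Gaussian snapshots. The model with deterministic source waveforms, which leads to a noncentral Wishart matrix, is not covered.

## Appendix A: Proof of Lemma 3

We use the following known description of matrix Brownian motion; see [19, Sec. 4.3] and [20, Sec. 2], with time rescaled.

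> Let $b_1>\dots>b_p$. Let $\mathbf B(t)$ be a real symmetric ($\beta=1$) or Hermitian ($\beta=2$) Brownian motion whose density at time $t$ is proportional to $\exp(-\operatorname{tr}\mathbf B^2/(2t))$. The system
> $$dy_j=dB_{jj}+\frac\beta2\sum_{h\ne j}\frac{dt}{y_j-y_h},$$
> $$d\mathbf v_j=\sum_{h\ne j}\frac{dB_{hj}}{y_j-y_h}\,\mathbf v_h-\frac\beta4\sum_{h\ne j}\frac{dt}{(y_j-y_h)^2}\,\mathbf v_j,$$
> started from $\mathbf y(0)=\mathbf b$ and the standard basis, has a unique strong solution. Almost surely, $y_1(t)>\dots>y_p(t)$ and the $\mathbf v_j(t)$ are orthonormal for all $t$. The matrix $\mathbf Y(t)=\sum_jy_j\mathbf v_j\mathbf v_j^{\mathsf H}$ has the law of $\operatorname{diag}(\mathbf b)+\mathbf B(t)$.

By continuity of (2), it suffices to prove (3) for strictly decreasing $\mathbf b$.

*Step 1: Representation of the overlaps.* Relative to the rotation-invariant law of $\mathbf B(1)$, the law of $\mathbf Y(1)$ has density proportional to
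$$\exp\operatorname{tr}\big(\mathbf Y\operatorname{diag}(\mathbf b)\big)=\exp\sum_{j,i}y_jb_i|\mathbf v_j(i)|^2 .$$
Haar measure is invariant under transposition. As in Lemma 2, it follows that
$$\mathbb E\big[\,|\mathbf v_j(1)(i)|^2\mid\mathbf y(1)\big]=P_{ji}(\mathbf y(1),\mathbf b).\tag{8}$$

*Step 2: A linear equation.* Let $\mathcal G$ be the $\sigma$-field generated by the diagonal entries of $\mathbf B$. The path $\mathbf y$ is $\mathcal G$-measurable, and the off-diagonal entries are independent of $\mathcal G$. Given $\mathcal G$, the rates
$$c_{jh}(t)=\frac{\beta}{2\,(y_j(t)-y_h(t))^2}$$
are deterministic and continuous on $[0,1]$.

Put $\pi_{ji}(t)=\mathbb E[\,|\mathbf v_j(t)(i)|^2\mid\mathcal G]$. We apply Itô's formula, using $\mathbb E|B_{hj}(t)|^2=\beta t/2$ for $h\ne j$. The martingale term has a bounded integrand given $\mathcal G$, so its conditional mean vanishes. Therefore
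$$\dot\pi_{ji}=\sum_{h\ne j}c_{jh}(\pi_{hi}-\pi_{ji}),\qquad \pi_{ji}(0)=\mathbf 1\{j=i\}.\tag{9}$$

*Step 3: Positivity of partial sums.* Fix $i<p$, and define
$$w_j=\pi_{ji}-\pi_{j,i+1},\qquad z_q=\sum_{j\le q}w_j .$$
Then $z_0=z_p=0$ at all times, and $z_q(0)=\mathbf 1\{q=i\}$.

Fix $1\le q\le p-1$ and sum (9) over $j\le q$. The terms with both indices at most $q$ cancel, since $c_{jh}=c_{hj}$. This leaves
$$\dot z_q=\sum_{h>q}\eta_hw_h-\sum_{j\le q}\gamma_jw_j,\qquad \eta_h=\sum_{j\le q}c_{jh},\quad\gamma_j=\sum_{h>q}c_{jh}.$$
Because the $y_j$ are ordered, $\eta_h$ decreases in $h>q$, and $\gamma_j$ increases in $j\le q$. Substituting $w_j=z_j-z_{j-1}$ gives
$$\dot z_q=-(\gamma_q+\eta_{q+1})z_q+\sum_{j=1}^{q-1}(\gamma_{j+1}-\gamma_j)z_j+\sum_{h=q+1}^{p-1}(\eta_h-\eta_{h+1})z_h .$$

Thus $\mathbf z=(z_1,\dots,z_{p-1})$ solves $\dot{\mathbf z}=\mathbf A(t)\mathbf z$, where $\mathbf A(t)$ is continuous and has nonnegative off-diagonal entries. Choose $C$ such that $\mathbf A(t)+C\mathbf I$ is entrywise nonnegative on $[0,1]$. Every term of the Picard series for $e^{Ct}\mathbf z(t)$ is then nonnegative. Hence $\mathbf z(1)\ge\mathbf 0$ almost surely.

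*Step 4: Conclusion.* Take the conditional expectation of $z_q(1)$ given $\mathbf y(1)$ and use (8). This proves (3) almost surely at $\mathbf a=\mathbf y(1)$. The vector $\mathbf y(1)$ has a positive density on $\{a_1>\dots>a_p\}$. By continuity, (3) holds on the closure of this set. ∎

## Appendix B: Proof of Theorem 1

Take both covariance matrices diagonal with ordered entries, and put $g_j=\log(\sigma_j'/\sigma_j)$. The hypothesis is equivalent to $g_1\ge\dots\ge g_p$.

Let $\mathbf G=\operatorname{diag}(\mathbf g)$ and $\mathbf W_0\sim\mathcal W_p(n,\mathbf I)$. For $\theta\in[0,1]$, define
$$\boldsymbol\Sigma(\theta)=e^{\theta\mathbf G}\boldsymbol\Sigma,\qquad \mathbf S(\theta)=\boldsymbol\Sigma(\theta)^{1/2}\,\mathbf W_0\,\boldsymbol\Sigma(\theta)^{1/2}.$$
The diagonal of $\boldsymbol\Sigma(\theta)$ is nonincreasing. The matrices $\mathbf S(0)$ and $\mathbf S(1)$ have the laws of $\mathbf S$ and $\mathbf S'$.

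For $i\le m$, the singular value inequality for a matrix product gives
$$|\log\lambda_i(\theta)-\log\lambda_i(\theta')|\le\|\mathbf G\|\,|\theta-\theta'|.$$
Moreover, $\dot{\mathbf S}=(\mathbf G\mathbf S+\mathbf S\mathbf G)/2$. Whenever $\lambda_i(\theta)$ is simple, first-order perturbation theory therefore yields
$$\frac{d}{d\theta}\log\lambda_i=\frac{\mathbf u_i^{\mathsf H}\dot{\mathbf S}\mathbf u_i}{\lambda_i}=\mathbf u_i^{\mathsf H}\mathbf G\mathbf u_i .\tag{10}$$
For each $\theta$, the nonzero eigenvalues are almost surely simple. Hence (10) holds for almost every pair $(\theta,\mathbf W_0)$.

Let $\boldsymbol\xi(\theta)$ have coordinates $\log\lambda_i-\log\lambda_{i+1}$, $i<m$. Let $\phi$ be bounded, nondecreasing, and continuously differentiable, with bounded gradient. By absolute continuity and Fubini's theorem,
$$\mathbb E\phi(\boldsymbol\xi(1))-\mathbb E\phi(\boldsymbol\xi(0))=\int_0^1\sum_{i=1}^{m-1}\mathbb E\Big[\partial_i\phi(\boldsymbol\xi)\big(\mathbf u_i^{\mathsf H}\mathbf G\mathbf u_i-\mathbf u_{i+1}^{\mathsf H}\mathbf G\mathbf u_{i+1}\big)\Big]d\theta .\tag{11}$$

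Fix $\theta$ and condition on $\boldsymbol\lambda(\theta)$. Lemma 2 applies with $a_j=-\beta/(2\sigma_j(\theta))$, which is nonincreasing in $j$. Write $P_{ji}=P_{ji}(\mathbf a,\boldsymbol\lambda)$. Summation by parts and Lemma 3 give
$$\mathbb E\big[\mathbf u_i^{\mathsf H}\mathbf G\mathbf u_i-\mathbf u_{i+1}^{\mathsf H}\mathbf G\mathbf u_{i+1}\mid\boldsymbol\lambda\big]=\sum_{q=1}^{p-1}(g_q-g_{q+1})\sum_{j\le q}\big(P_{ji}-P_{j,i+1}\big)\ge0 .$$
The factor $\partial_i\phi(\boldsymbol\xi)$ is a nonnegative function of $\boldsymbol\lambda$. Thus (11) is nonnegative.

Convolution with a smooth kernel and dominated convergence extend this inequality to every bounded continuous nondecreasing $\phi$. Therefore $\boldsymbol\xi(0)\le_{st}\boldsymbol\xi(1)$. Exponentiating the coordinates proves the theorem. ∎

## Appendix C: Proof of Theorem 2

For $s\ge1$, we have $\boldsymbol\delta(\boldsymbol\Sigma)\le\boldsymbol\delta(\boldsymbol\Sigma_s)$. By Theorem 1, $\mathbf r_{k,d}$ is stochastically larger under $\boldsymbol\Sigma_s$ than under $\boldsymbol\Sigma$. Since the order is preserved under limits in distribution, it remains to prove the asserted convergence.

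Split the data matrix under $\boldsymbol\Sigma$ into independent blocks $\mathbf X_1$, $\mathbf X_2$, and $\mathbf X_3$, with $k$, $d$, and $p-k-d$ rows. Empty blocks are omitted. Under $\boldsymbol\Sigma_s$, the nonzero sample eigenvalues may be realized as those of the $n\times n$ matrix
$$\mathbf M_s=s\,\mathbf X_1^{\mathsf H}\mathbf X_1+\mathbf X_2^{\mathsf H}\mathbf X_2+s^{-1}\mathbf X_3^{\mathsf H}\mathbf X_3 .$$

Almost surely, $\mathbf X_1$ has rank $k$. Let the $n-k$ columns of $\mathbf N$ be an orthonormal basis of its kernel, chosen as a measurable function of $\mathbf X_1$. Write $\mathbf I+\mathbf M_s$ in block form with respect to the orthogonal complement of this kernel and the kernel itself. As $s\to\infty$, the smallest eigenvalue of the first diagonal block diverges, while the other three blocks converge. The block inversion formula gives
$$(\mathbf I+\mathbf M_s)^{-1}\longrightarrow\mathbf N\big(\mathbf I+\mathbf N^{\mathsf H}\mathbf X_2^{\mathsf H}\mathbf X_2\mathbf N\big)^{-1}\mathbf N^{\mathsf H}.$$
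Consequently, the $k$ largest eigenvalues of $\mathbf M_s$ diverge, and the others converge to the eigenvalues of $(\mathbf X_2\mathbf N)^{\mathsf H}(\mathbf X_2\mathbf N)$.

The rows of $\mathbf X_2$ are independent isotropic Gaussian vectors, and they are independent of $\mathbf N$. The rows of $\mathbf X_2\mathbf N$ are therefore independent isotropic Gaussian vectors in $n-k$ dimensions, with variances $\sigma_{k+1},\dots,\sigma_{k+d}$. Hence $(\mathbf X_2\mathbf N)(\mathbf X_2\mathbf N)^{\mathsf H}$ has the law (1). Its $m'$ largest eigenvalues are almost surely positive, so their successive ratios converge as well. ∎

## References

[1] K. Hosseini, W. Yu, and R. S. Adve, "Large-scale MIMO versus network MIMO for multicell interference mitigation," *IEEE J. Sel. Topics Signal Process.*, 2014, arXiv:1407.5747.

[2] M. S. Bartlett, "A note on the multiplying factors for various χ² approximations," *J. Roy. Statist. Soc. B*, vol. 16, 1954.

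[3] D. N. Lawley, "Tests of significance for the latent roots of covariance and correlation matrices," *Biometrika*, vol. 43, 1956.

[4] T. W. Anderson, "Asymptotic theory for principal component analysis," *Ann. Math. Statist.*, vol. 34, 1963.

[5] A. T. James, "Tests of equality of latent roots of the covariance matrix," in *Multivariate Analysis II*. Academic Press, 1969.

[6] M. Wax and T. Kailath, "Detection of signals by information theoretic criteria," *IEEE Trans. Acoust., Speech, Signal Process.*, vol. 33, 1985.

[7] S. Kritchman and B. Nadler, "Non-parametric detection of the number of signals: Hypothesis testing and random matrix theory," *IEEE Trans. Signal Process.*, vol. 57, 2009.

[8] B. Nadler, "Nonparametric detection of signals by information theoretic criteria: Performance analysis and an improved estimator," *IEEE Trans. Signal Process.*, vol. 58, 2010.

[9] Y. Choi, J. Taylor, and R. Tibshirani, "Selecting the number of principal components: Estimation of the true rank of a noisy matrix," *Ann. Statist.*, vol. 45, 2017.

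[10] J. Hoekstra and F. Windmeijer, "Best feasible conditional critical values for a more powerful subvector Anderson-Rubin test," arXiv:2601.17843, 2026.

[11] T. W. Anderson and S. Das Gupta, "A monotonicity property of the power functions of some tests of the equality of two covariance matrices," *Ann. Math. Statist.*, vol. 35, 1964.

[12] M. D. Perlman and I. Olkin, "Unbiasedness of invariant tests for MANOVA and other multivariate problems," *Ann. Statist.*, vol. 8, 1980.

[13] J. W. Mauchly, "Significance test for sphericity of a normal n-variate distribution," *Ann. Math. Statist.*, vol. 11, 1940.

[14] L. J. Gleser, "A note on the sphericity test," *Ann. Math. Statist.*, vol. 37, 1966.

[15] N. Sugiura and H. Nagao, "Unbiasedness of some test criteria for the equality of one or two covariance matrices," *Ann. Math. Statist.*, vol. 39, 1968.

[16] E. M. Carter and M. S. Srivastava, "Monotonicity of the power functions of modified likelihood ratio criterion for the homogeneity of variances and of the sphericity test," *J. Multivariate Anal.*, vol. 7, 1977.

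[17] F. J. Dyson, "A Brownian-motion model for the eigenvalues of a random matrix," *J. Math. Phys.*, vol. 3, 1962.

[18] M.-F. Bru, "Diffusions of perturbed principal component analysis," *J. Multivariate Anal.*, vol. 29, 1989.

[19] G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices*. Cambridge Univ. Press, 2010.

[20] P. Bourgade and H.-T. Yau, "The eigenvector moment flow and local quantum unique ergodicity," *Commun. Math. Phys.*, vol. 350, 2017.

[21] J. Keilson and A. Kester, "Monotone matrices and monotone Markov processes," *Stochastic Process. Appl.*, vol. 5, 1977.

[22] P. Śniady, "Random regularization of Brown spectral measure," *J. Funct. Anal.*, vol. 193, 2002.

[23] Y. Zeng and Y.-C. Liang, "Eigenvalue-based spectrum sensing algorithms for cognitive radio," *IEEE Trans. Commun.*, vol. 57, 2009.

[24] S. C. Ahn and A. R. Horenstein, "Eigenvalue ratio test for the number of factors," *Econometrica*, vol. 81, 2013.

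[25] S. John, "Some optimal multivariate tests," *Biometrika*, vol. 58, 1971.

[26] P. Bianchi, M. Debbah, M. Maïda, and J. Najim, "Performance of statistical tests for single-source detection using random matrix theory," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[27] A. Müller and D. Stoyan, *Comparison Methods for Stochastic Models and Risks*. Wiley, 2002.
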